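\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\RM}{\operatorname{RM}}

\title{Cubic forms and new kissing configurations\\ in dimensions 61--64 and 128}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a binary code of length 64 and minimum distance 16 with $78\cdot2^{22}$ words; the best previously known size was $64\cdot 2^{22}$. We also construct a ternary code of length 128 and weight 32 that is more than eight times as large as the corresponding layer of the Edel--Rains--Sloane kissing configuration. These codes give new lower bounds for the kissing numbers in dimensions 61, 62, 63, 64 and 128. The new constructions can be checked by hand.
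\end{abstract}

\section{Previous and new results}

The kissing number $\tau_n$ is the largest number of nonzero vectors in $\mathbb R^n$ with pairwise angles at least $60^\circ$. Let $A(n,d)$ be the largest size of a binary code of length $n$ and minimum distance at least $d$. Let $A(n,d,w)$ be the same quantity for codes of constant weight $w$. Edel, Rains and Sloane \cite{ERS} proved that
\begin{equation}\label{ers}
\tau_n\ge\sum_{i=0}^k A(n,w_i,w_i)\,A(w_i,\lceil w_i/4\rceil)
\qquad\text{if } n\ge w_0\ge4w_1\ge\dots\ge4^kw_k\ge1 .
\end{equation}
They deduced records in dimensions 32, 36, 40, 44, 64, 80 and 128.

There has since been much progress in dimensions 32--61; see \cite{DSW,Ec,Ka,Kr,Lin,Yang}. The record in dimension 64 is still that of \cite{ERS}, as reported in \cite{Ka} in November 2026. It rests on
\[
A(64,16)\ge2^{28},\qquad A(64,16,16)\ge30828 .
\]
I know of no later improvement of these two bounds, or of the bound of \cite{ERS} in dimension 128. The record in dimension 61 is due to Kamenetsky \cite{Ka}, building on \cite{Kr,Yang}. The records in dimensions 62 and 63 come from the construction of \cite{ERS}, and I quote their values from \cite{Ka}.

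\begin{theorem}\label{main}
The following lower bounds hold.
\begin{center}
\begin{tabular}{rrlrr}
$n$ & previous bound & source & new bound for $\tau_n$ & gain\\ \hline
$61$ & $60{,}057{,}914$ & \cite{Ka} & $\mathbf{64{,}318{,}348}$ & $7.1\%$\\
$62$ & $71{,}310{,}732$ & \cite{ERS,Ka} & $\mathbf{113{,}723{,}199}$ & $59.5\%$\\
$63$ & $138{,}419{,}844$ & \cite{ERS,Ka} & $\mathbf{208{,}498{,}948}$ & $50.6\%$\\
$64$ & $331{,}737{,}984$ & \cite{ERS} & $\mathbf{403{,}303{,}296}$ & $21.6\%$\\
$128$ & $8{,}863{,}556{,}495{,}104$ & \cite{ERS} & $\mathbf{9{,}368{,}783{,}611{,}648}$ & $5.7\%$
\end{tabular}
\end{center}
\end{theorem}

No improvement is claimed in the other dimensions treated in \cite{ERS}.

Theorem \ref{main} follows from two new results on codes. Let $T(n,w)$ be the largest number of vectors in $\{0,\pm1\}^n$, each with exactly $w$ nonzero entries, whose pairwise inner products are at most $w/2$.

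\begin{theorem}\label{binary}
$A(64,16)\ge78\cdot2^{22}$ and $A(64,16,16)\ge37100$.
\end{theorem}

\begin{theorem}\label{ternary}
$T(128,32)\ge2^{39}+62\cdot86\cdot2^{22}+1713\cdot2^{17}=572{,}344{,}369{,}152$.
\end{theorem}

The corresponding layer in \cite{ERS} has $512064\cdot2^{17}=67{,}117{,}252{,}608$ vectors.

\paragraph{Methods and credit.}
The layering is that of \cite{ERS}. The binary code is a union of 78 cosets of the Reed--Muller code $\RM(2,6)$ in $\RM(3,6)$. Building nonlinear codes from cosets of a Reed--Muller code is the idea behind the Kerdock and Delsarte--Goethals codes \cite[Ch.~15]{MS}. Cubic forms in six variables are classified (see \cite{Hou}), and Lemma \ref{theta} below is a known property of one class, which we reprove. Most of the ternary code is a blockwise Hadamard transform of a subcode of $\RM(3,7)$, so that supports and signs are chosen jointly. Signed replacements and Hadamard transforms on pairs of coordinates were used for the weight-8 layer by Yang et al.\ \cite{Yang}.

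\paragraph{Quoted results.}
We identify a Boolean function with its vector of values. The code $\RM(r,m)$ consists of the functions of degree at most $r$ on $\F_2^m$, and has minimum distance $2^{m-r}$. Dimensions 61--64 need nothing more. In dimension 128 we also use the following.

\begin{itemize}
\item[(Q1)] (Kasami--Tokura \cite{KT}.) A nonzero word of $\RM(3,7)$ of weight less than 32 is affinely equivalent to $x_1x_2x_3+x_4x_5x_6$ or to $x_1(x_2x_3+\dots+x_{2h}x_{2h+1})$ with $h\in\{1,2,3\}$.
\item[(Q2)] There are binary linear codes with parameters $[128,43,32]$ (extended BCH, \cite{MS}) and $[32,17,8]$ (\cite{CS}). There is an $[18,9,8]$ code over $\F_4$ \cite{MOSW}, and hence, by shortening, a $[16,7,8]$ code over $\F_4$.
\item[(Q3)] $A(128,8,8)\ge2704592$ \cite{ERS} and $A(32,8,8)\ge1713$ \cite{Lin}.
\end{itemize}

\section{Layers}

We use the argument of \cite{ERS} in the following form.

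\begin{lemma}\label{layers}
If $n\ge w_0\ge4w_1\ge\dots\ge4^kw_k\ge1$, then $\tau_n\ge\sum_iT(n,w_i)$. Moreover,
\[
T(n,w)\ge A(n,w,w)\,A(w,\lceil w/4\rceil).
\]
\end{lemma}

\begin{proof}
Ternary vectors of weights $w$ and $w'\le w/4$ have inner product at most $w'\le\frac12\sqrt{ww'}$. This proves the first claim.

For the second, take the supports from a constant-weight code of distance $w$, and the signs on each support from a code of distance $\lceil w/4\rceil$. Distinct supports meet in at most $w/2$ places. Distinct vectors with the same support have inner product at most $w-2\lceil w/4\rceil\le w/2$.
\end{proof}

\section{The binary code of length 64}

Put $R=\RM(2,6)$, so that $|R|=2^{22}$. In variables $x_1,x_2,x_3,y_1,y_2,y_3$, let
\[
\theta=x_1y_2y_3+x_2y_1y_3+x_3y_1y_2 .
\]
Call a function on $\F_2^6$ \emph{standard} if an invertible linear change of variables takes it into $\theta+R$.

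\begin{lemma}\label{theta}
If $f$ is standard, then every word of $f+R$ has weight at least $16$, and at least $448$ of these words have weight exactly $16$.
\end{lemma}

\begin{proof}
We may take $f=\theta$. The words of $\theta+R$ are the functions
\[
h(x,y)=q(x)+\sum_{i=1}^3x_iF_i(y)+r(y).
\]
Here $q$ is a linear combination of $x_1x_2,x_1x_3,x_2x_3$, the map $F$ is $(y_2y_3,y_1y_3,y_1y_2)$ plus an affine map, and $\deg r\le2$.

If $q\ne0$, then each of the eight functions $h(\cdot,y)$ is a nonzero word of $\RM(2,3)$. Hence $\wt h\ge8\cdot2=16$.

If $q=0$, then $h(\cdot,y)$ has weight 4 whenever $F(y)\ne0$. The sum of $F$ over an affine plane with independent directions $a,b$ is the cross product $a\times b\ne0$. So the zero set of $F$ contains no affine plane. Any five points of $\F_2^3$ are affinely dependent and therefore contain a plane. Thus $F$ has at most four zeros, and $\wt h\ge16$.

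Now let $Z$ be one of the $\binom84-14=56$ affinely independent 4-subsets of $\F_2^3$. Exactly one choice of $F$ vanishes on $Z$, and its zero set is then $Z$. Exactly $2^{7-4}=8$ choices of $r$ vanish on $Z$. With $q=0$, this gives $56\cdot8=448$ distinct words of weight 16.
\end{proof}

For binary words $m_i$ we have
\begin{equation}\label{mod4}
\wt\Bigl(\sum_i m_i\Bigr)\equiv\sum_i\wt(m_i)+2\sum_{i<j}\wt(m_im_j)\pmod 4 .
\end{equation}
Apply this to the monomials of some $f\in\RM(3,6)$. It shows that $\wt f$ is congruent modulo 4 to twice the number of unordered pairs of cubic monomials of $f$ that have no common variable. In particular, $\wt f\bmod4$ depends only on $f+R$.

\begin{lemma}\label{shear}
Let $f\in\theta+h+R$, where $h$ has degree at most $3$ and has degree at most $1$ in $(y_1,y_2,y_3)$. If $4\mid\wt f$, then $f$ is standard.
\end{lemma}

\begin{proof}
For $\{i,j,k\}=\{1,2,3\}$ put $\hat x_i=x_jx_k$. Modulo $R$,
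\[
f\equiv\theta+\sum_{i,j}m_{ij}\hat x_iy_j+c\,x_1x_2x_3 .
\]
Modulo $R$ and $x_1x_2x_3$, the substitution $y_i\mapsto y_i+x_j$ with $j\neq i$ adds $\hat x_iy_j$ to $f$. The substitution $y_i\mapsto y_i+x_i$ adds $\hat x_jy_j+\hat x_ky_k$. Using these, we reduce $f$ to
\[
\theta+m\,x_2x_3y_1+c'x_1x_2x_3 .
\]
Its weight is $2m$ modulo 4, so $m=0$. Finally, the simultaneous substitution $y\mapsto y+x$ takes $\theta$ to $\theta+x_1x_2x_3$, so we can remove $c'$.
\end{proof}

Now identify $\F_2^6$ with the set of pairs $(x,y)\in\F_8^2$, and let $\Tr:\F_8\to\F_2$ be the trace. For $c\ne0$, the function $\Tr(cy^3)$ has Boolean degree exactly 2. So the map sending $c$ to the quadratic part of $\Tr(cy^3)$ is a linear bijection between 3-dimensional spaces. Consequently, for $b\ne0$,
\begin{equation}\label{trace}
\Tr(bxy^3)\in\theta+R\quad\text{after an invertible $\F_2$-linear change of $x$ alone.}
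\end{equation}
For $a,b\in\F_8$, define the following words of $\RM(3,6)$:
\[
f_{a,b}=\Tr(ax^3y+bxy^3),\qquad s=\Tr\bigl(x^3(x+y)^4\bigr),\qquad t=\Tr\bigl(y^3(x+y)^4\bigr).
\]
Since $\Tr(x^7)=x^7$, expanding $(x+y)(x^2+y^2)(x^4+y^4)$ shows that
\[
s+t=(x+y)^7 .
\]

\begin{lemma}\label{list}
The following functions are standard:
\begin{itemize}
\item[(i)] $f_{a,b}$ and $f_{a,b}+s+t$, for $(a,b)\ne(0,0)$;
\item[(ii)] $s$, and $f_{a,b}+s$ for $b\ne0$;
\item[(iii)] $t$, and $f_{a,b}+t$ for $a\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that every word in the span of $s$, $t$ and the $f_{a,b}$ has weight divisible by 4. The generators $f_{a,0}$, $f_{0,b}$ (with $a,b\ne0$), $s$ and $t$ all have weight $7\cdot4=28$. By \eqref{mod4}, it suffices to show that their pairwise products have even weight.

Since $\wt(s+t)=56$, we have $st=0$. As polynomials over $\F_8$, the $f_{a,b}$ have only monomials of total degree $1$, $2$ or $4$ modulo 7, while $s$ and $t$ have only monomials of total degree $0$ modulo 7. So every monomial of $f_{a,b}f_{a',b'}$, $f_{a,b}s$ or $f_{a,b}t$ has total degree not divisible by 7. Such a monomial sums to zero over $\F_8^2$, as one sees by scaling $(x,y)$ by a generator of $\F_8^*$. Hence these products have even weight.

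If $b\ne0$, then \eqref{trace} and Lemma \ref{shear} show that $f_{a,b}$ and $f_{a,b}+s$ are standard, because $\Tr(ax^3y)$ and $s$ are $\F_2$-affine in $y$. The function $s$ is standard by \eqref{trace}, applied in the coordinates $((x+y)^4,x)$. Exchanging $x$ and $y$ gives (iii), and also the case of $f_{a,b}$ with $a\ne0$.

It remains to treat $f_{a,b}+s+t$. Put $z=x+y$. In the coordinates $(x,z)$,
\[
f_{a,b}+s+t\equiv\Tr\bigl((a+b)zx^3\bigr)+\Tr(bxz^3)+z^7\pmod R .
\]
If $a\ne b$, apply \eqref{trace} and Lemma \ref{shear} with $(z,x)$ in place of $(x,y)$. If $a=b\ne0$, the right side equals $\Tr\bigl((bx+z^4)z^3\bigr)$. This is standard by \eqref{trace}, applied in the coordinates $(bx+z^4,z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{binary}]
Let $S$ be the union of the sets
\begin{align*}
S_1&=\{f_{a,b}:ab\ne0\}, & S_2&=\{f_{a,b}+s+t:ab=0\},\\
S_3&=\{f_{a,0}+s:a\ne0\}, & S_4&=\{f_{0,b}+t:b\ne0\}.
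\end{align*}
This lists $49+15+7+7=78$ functions. We claim that the sum of any two different entries is standard.
\begin{itemize}
\item Within one $S_i$, the sum is $f_{a,b}$ with $(a,b)\ne(0,0)$.
\item Between $S_1$ and $S_2$, or between $S_3$ and $S_4$, the sum is $f_{a,b}+s+t$ with $(a,b)\ne(0,0)$.
\item Between $S_1$ and $S_3$, the sum is $f_{a,b}+s$ with $b\ne0$.
\item The sum of $f_{a,b}+s+t\in S_2$ and $f_{0,b'}+t\in S_4$ is $f_{a,b+b'}+s$. Either $b+b'\ne0$, or $b=b'\ne0$. In the latter case $a=0$ and the sum is $s$.
\item The pairs $(S_1,S_4)$ and $(S_2,S_3)$ are symmetric to the last two cases.
\end{itemize}
The claim now follows from Lemma \ref{list}. By Lemma \ref{theta}, the 78 cosets $f+R$ with $f\in S$ are at mutual distance at least 16. Since $R$ has minimum distance 16, their union $C$ is a code of size $78\cdot2^{22}$ and minimum distance 16.

Fix $f\in S$. The translate $C+f$ consists of $R$ and 77 cosets of standard functions. The code $R$ contains the indicators of the $4\cdot651=2604$ affine 4-flats of $\F_2^6$. By Lemma \ref{theta}, $C+f$ therefore has at least $2604+77\cdot448=37100$ words of weight 16.
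\end{proof}

\section{Dimensions 61 to 64}

Apply Lemma \ref{layers} with $n=64$ and weights $64,16,4,1$. For weight 16, take the signs from the $[16,11,4]$ code $\RM(2,4)$. For weight 4, take as supports the $10416$ affine planes of $\F_2^6$. Theorem \ref{binary} gives
\[
\tau_{64}\ge78\cdot2^{22}+37100\cdot2^{11}+10416\cdot2^4+128=403{,}303{,}296 .
\]

For the lower dimensions we take sections of this configuration. Choose $j$ distinct coordinates $i_1,\dots,i_j$ and signs $e_1,\dots,e_j$ uniformly at random. The subspace
\[
\{\xi\in\mathbb R^{64}:e_1\xi_{i_1}=\dots=e_j\xi_{i_j}\}
\]
has dimension $65-j$. It contains a given ternary vector of weight $w$ with probability
\[
\Bigl[\tbinom{64-w}{j}+2^{1-j}\tbinom wj\Bigr]\Big/\tbinom{64}j .
\]
The expected numbers of vectors in the subspace are as follows, rounded down to one decimal place where they are not integers.
\begin{center}
\begin{tabular}{crrrrr}
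dimension & $w=64$ & $w=16$ & $w=4$ & $w=1$ & sum\\ \hline
63 & 163,577,856 & 44,774,400 & 146,568 & 124 & 208,498,948\\
62 & 81,788,928 & 31,797,264.5 & 136,884 & 122 & 113,723,198.5\\
61 & 40,894,464 & 23,295,858.9 & 127,904.2 & 120 & 64,318,347.1
\end{tabular}
\end{center}
Some section contains at least the ceiling of the expected number. This proves Theorem \ref{main} for $61\le n\le64$.

Part of the gain in dimensions 62 and 63 comes from taking sections. The same averaging applied to the configuration of \cite{ERS} gives about $1.72\cdot10^8$, $9.37\cdot10^7$ and $5.30\cdot10^7$ in dimensions 63, 62 and 61. Our bounds exceed each of these by more than $21\%$.

\section{A space of cubic forms in seven variables}

Let $U$ be a 5-dimensional space of linear forms on $\F_2^7$, and let $u,v$ complete a basis of $U$ to a coordinate system. As usual, identify $\RM(3,7)/\RM(2,7)$ with $\Lambda^3(U\oplus\langle u,v\rangle)$. This identification commutes with linear changes of variables, and translations act trivially on the quotient.

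Call a trivector \emph{light} if it is the cubic part of a nonzero word of $\RM(3,7)$ of weight less than 32. The zero trivector is not light, since $\RM(2,7)$ has minimum distance 32. Write
\[
\omega(\alpha,\beta,\gamma)=u\wedge\alpha+v\wedge\beta+\gamma
\qquad(\alpha,\beta\in\Lambda^2U,\ \gamma\in\Lambda^3U).
\]

\begin{proposition}\label{eleven}
There is an $11$-dimensional space $Y$ of trivectors of the form $\omega(\alpha,\beta,\gamma)$ that contains no light element.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Counting light trivectors}

A nonzero element of $\Lambda^2U$ has rank 2 or 4. If $\beta$ has rank 4, call $\pi$ a \emph{summand} of $\beta$ if both $\pi$ and $\beta+\pi$ have rank 2. In that case the 4-dimensional support of $\beta$ is the direct sum of the supports of $\pi$ and $\beta+\pi$. Summands correspond to nondegenerate planes in a symplectic 4-space over $\F_2$. So there are $15\cdot8/6=20$ of them, forming 10 pairs $\{\pi,\beta+\pi\}$.

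\begin{lemma}\label{light}
Let $\beta$ have rank $4$, and fix $\alpha$. Among the $1024$ elements $\gamma\in\Lambda^3U$, the number for which $\omega(\alpha,\beta,\gamma)$ is light is
\begin{itemize}
\item at most $352$ if $\alpha\in\{0,\beta\}$;
\item at most $64$ if $\alpha$ is a summand of $\beta$;
\item zero otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\omega=\omega(\alpha,\beta,\gamma)$ is light. By (Q1), either $\omega$ has a linear factor, or it is a sum of two decomposable trivectors.

The coefficient of $v$ in $\omega$ is $\beta$, which has rank 4. So in the first case the factor $\lambda$ involves $v$, and $\omega=\lambda\wedge\beta$. In the second case both decomposable terms involve $v$, and their coefficients of $v$ form a pair of summands of $\beta$. In either case,
\[
\omega=(v+au+\ell)\wedge\pi+(v+a'u+\ell')\wedge\pi',
\]
where $\pi,\pi'\in\Lambda^2U$ are summands with $\pi+\pi'=\beta$, and $a,a'\in\F_2$ and $\ell,\ell'\in U$. Thus
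\[
\alpha=a\pi+a'\pi',\qquad \gamma\in U\wedge\pi+U\wedge\pi' .
\]
The last space has dimension at most 6, and it contains the 5-dimensional space $U\wedge\beta$.

If $a\ne a'$, then $\alpha$ is a summand and determines $\{\pi,\pi'\}$, which leaves at most 64 values of $\gamma$. If $a=a'$, then $\alpha\in\{0,\beta\}$, and the ten pairs together allow at most $32+10\cdot32=352$ values of $\gamma$.
\end{proof}

\subsection{Coordinates}

Let $\F_8=\F_2(g)$, where
\[
g^3=g+1,\qquad g^4=g^2+g,\qquad g^5=g^2+g+1,\qquad g^6=g^2+1 .
\]
The elements of trace 1 are $1,g^3,g^5,g^6$.

Use coordinates $(x,z_1,z_2,u,v)\in\F_8\times\F_2^4$, so that $U=E\oplus\langle z_1,z_2\rangle$, where $E$ is the space of linear forms in $x$. Identify $p\in\F_8$ with the form $\Tr(px)\in E$. Identify $\Lambda^2E$ with $\F_8$ by
\[
p\wedge q=pq^2+p^2q .
\]
This is a linear bijection, since every element of $\Lambda^2E$ is decomposable and $pq(p+q)\ne0$ for independent $p,q$. Throughout, independence is over $\F_2$. The expression $\Tr(r^4(pq^2+p^2q))$ is the Moore determinant of $p,q,r$. Hence, for $0\ne r\in E$, an element $\delta\in\Lambda^2E$ lies in $r\wedge E$ if and only if $\Tr(r^4\delta)=0$.

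Write the elements of $\Lambda^2U$ as
\[
(\varepsilon;p,q,\delta)=\varepsilon\,z_1\wedge z_2+p\wedge z_1+q\wedge z_2+\delta
\qquad(\varepsilon\in\F_2,\ p,q\in E,\ \delta\in\Lambda^2E).
\]
We use two rank criteria.
\begin{itemize}
\item[(R1)] The bivector $(1;p,q,\delta)=(z_1+q)\wedge(z_2+p)+(\delta+p\wedge q)$ has rank 2 if $\delta=p\wedge q$, and rank 4 otherwise.
\item[(R2)] The bivector $(0;p,q,\delta)$ has rank 4 if $p,q$ are independent. If $p,q$ span $\{0,r\}$ with $r\ne0$, it has rank 4 exactly when $\delta\notin r\wedge E$.
\end{itemize}
Define the \emph{class} of a bivector by
\[
\cl(\varepsilon;p,q,\delta)=(\varepsilon,\,q+gp)\in\F_2\times\F_8 .
\]
The kernel of this linear map is the 6-dimensional space $L=\{(0;p,gp,\delta)\}$.

\subsection{A five-dimensional space of bivectors of rank four}

For $p\in\F_8$ and $\eta,\varepsilon\in\F_2$, put
\[
\beta(p,\eta,\varepsilon)=\bigl(\varepsilon;\ p,\ g^3p+\eta,\ p^4+\eta g^5+\varepsilon g^6\bigr),
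\qquad K_{\eta\varepsilon}=\{\beta(p,\eta,\varepsilon):p\in\F_8\}.
\]
This is $\F_2$-linear in $(p,\eta,\varepsilon)$, and $\cl\beta(p,\eta,\varepsilon)=(\varepsilon,p+\eta)$.

\begin{lemma}\label{rank}
Every nonzero $\beta(p,\eta,\varepsilon)$ has rank $4$.
\end{lemma}

\begin{proof}
For $K_{00}$ this is immediate from (R2).

In $K_{10}$, the elements $p$ and $q=g^3p+1$ are dependent exactly when $p=0,g^4,g^6$. In these cases $(r,\delta)$ equals $(1,g^5)$, $(g^4,g^3)$ and $(g^6,g^2)$, respectively. Each time $r^4\delta=g^5$ has trace 1, so (R2) gives rank 4.

For $K_{01}$ and $K_{11}$, the values of $\delta+p\wedge q=g^4p^3+p^4+g^6+\eta(p^2+p+g^5)$ are
\[
\begin{array}{c|cccccccc}
p&0&1&g&g^2&g^3&g^4&g^5&g^6\\ \hline
\eta=0&g^6&g&g&g^2&g^5&g^6&g^5&g^2\\
\eta=1&g&g^6&g^3&1&g^4&g^4&g^2&1
\end{array}
\]
None of them is zero, so (R1) gives rank 4.
\end{proof}

For $(\eta,\varepsilon)\ne(0,0)$, let $N_{\eta\varepsilon}(c)$ be the number of pairs $(\alpha,\beta)$ such that $\beta\in K_{\eta\varepsilon}$, $\alpha$ is a summand of $\beta$, and $\cl\alpha=c$.

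\begin{lemma}\label{counts}
With $\mu$ ranging over $\F_8$,
\[
\sum_\mu N_{01}(1,\mu)=80,\qquad
\sum_{\mu\ne0}N_{11}(0,\mu)\le72,\qquad
\sum_\mu N_{10}(1,\mu)=40 .
\]
Moreover, $N_{10}(1,\mu)\ge1$ for every $\mu$.
\end{lemma}

\begin{proof}
Let $\beta=(1;p,q,\delta)$ have rank 4. In each of its ten pairs of summands, one member has first coordinate 1 and the other has first coordinate 0. By (R1), one of the latter is $\delta+p\wedge q\in\Lambda^2E$, which has class $(0,0)$. Summing over the eight elements of $K_{01}$ or $K_{11}$ gives the first two assertions.

Now let $\beta=(0;p,q,\delta)\in K_{10}$. By (R1), its summands with first coordinate 1 are the bivectors $(1;P,Q,P\wedge Q)$ satisfying
\begin{equation}\label{PQ}
P\wedge q+p\wedge Q=\delta+p\wedge q .
\end{equation}
For three elements $\beta$, the pair $p,q$ spans a line $\{0,r\}$. Then the left side of \eqref{PQ} lies in $r\wedge E$ and the right side does not, so there is no solution.

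For the other five, $p$ and $q$ are independent. The left side of \eqref{PQ} is then a surjective linear map $E^2\to\Lambda^2E$, whose kernel is spanned by $(0,p)$, $(q,0)$ and $(p,q)$. So there are eight solutions for each such $\beta$, and 40 in all.

Finally, take $p=g^2$, so that $q=g^4=g^2p$. The map $(P,Q)\mapsto Q+gP$ sends the three kernel generators to $p$, $g^3p$ and $g^4p$, which are independent. For this $\beta$, the eight solutions therefore meet every class $(1,\mu)$.
\end{proof}

\subsection{Proof of Proposition \ref{eleven}}

We build spaces without light elements, of dimensions 6, 9, 10 and 11 in turn.

\paragraph{Dimension 6.}
Put $y=u+g^2z_1+g^4z_2\in\F_8$. Then $(x,y,v)$ is a coordinate system, and $y^2+y=gz_1+g^2z_2$. Let $W$ be the space of cubic parts of the functions $f_{a,b}(x,y)$. A function whose cubic part is a nonzero element of $W$ restricts to a standard function on each of the hyperplanes $v=0$ and $v=1$, by Lemma \ref{list}. Its weight is therefore at least 32, so $W$ has no light element.

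The coefficient of $u$ in $f_{a,b}$ is
\[
f_{a,b}(x,y+1)+f_{a,b}(x,y)=\Tr(ax^3)+\Tr(bgx)z_1+\Tr(bg^2x)z_2+\Tr(bx).
\]
Its quadratic part runs once through $L$ as $(a,b)$ runs through $\F_8^2$. Thus $W$ consists of exactly one element $\omega(\alpha,0,\gamma)$ for each $\alpha\in L$.

\paragraph{Dimension 9.}
Let $\sigma$ be the linear automorphism that fixes $E$ pointwise, fixes $z_2$, sends $z_1$ to $z_1+z_2$, and exchanges $u$ and $v$. Then $\sigma W$ has no light element. It consists of exactly one element $\omega(0,\beta,\gamma)$ for each $\beta$ in
\[
\sigma L=\{(0;p,g^3p,\delta)\}\supset K_{00}.
\]
Let $W'$ be the 3-dimensional subspace of $\sigma W$ on which $\beta\in K_{00}$, and put $Y_9=W\oplus W'$.

Suppose that $\omega(\alpha,\beta,\gamma)\in Y_9$ is light. Then $\alpha\in L$, and $\beta\ne0$ because $W$ has no light element. Since $\cl\beta\ne(0,0)$, we have $\alpha\ne\beta$. Also, $\alpha$ is not a summand of $\beta$. Indeed, by (R2), an element of $L$ of rank 2 lies in $\Lambda^2E$, and adding it to $\beta$ leaves the rank equal to 4. Lemma \ref{light} now forces $\alpha=0$. But then the element lies in $W'\subset\sigma W$, a contradiction.

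\paragraph{Dimension 10.}
By Lemma \ref{counts}, there is $\mu'$ with $N_{01}(1,\mu')\le10$. Fix $\alpha'$ of class $(1,\mu')$. For $\gamma'\in\Lambda^3U$, consider the coset
\[
\omega\bigl(\alpha',\beta(0,0,1),\gamma'\bigr)+Y_9 .
\]
It has exactly one element for each pair $(\alpha,\beta)$ with $\cl\alpha=(1,\mu')$ and $\beta\in K_{01}$. The third component of this element is $\gamma'$ plus a term that depends only on $(\alpha,\beta)$.

Among these pairs, $\alpha=0$ never occurs, $\alpha=\beta$ occurs exactly once, and $\alpha$ is a summand of $\beta$ at most ten times. By Lemmas \ref{light} and \ref{rank}, at most
\[
352+10\cdot64=992<1024
\]
values of $\gamma'$ produce a light element. Choose any other value, and let $Y_{10}$ be the union of $Y_9$ and this coset.

\paragraph{Dimension 11.}
By Lemma \ref{counts},
\[
\sum_{\mu\ne0}\bigl(N_{11}(0,\mu)+N_{10}(1,\mu'+\mu)\bigr)\le72+39<7\cdot16 .
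\]
Fix $\mu\ne0$ whose term in this sum is at most 15, and fix $\alpha''$ of class $(0,\mu)$. For $\gamma''\in\Lambda^3U$, the coset
\[
\omega\bigl(\alpha'',\beta(0,1,1),\gamma''\bigr)+Y_{10}
\]
has exactly one element for each pair $(\alpha,\beta)$ such that
\[
\cl\alpha=(0,\mu),\ \beta\in K_{11},\qquad\text{or}\qquad\cl\alpha=(1,\mu'+\mu),\ \beta\in K_{10}.
\]
In every such pair $\alpha\ne0$, since its class is nonzero. Also $\alpha\ne\beta$, since their first coordinates differ. As before, at most $15\cdot64=960<1024$ values of $\gamma''$ produce a light element. Choose any other value. The union of $Y_{10}$ and this coset is the required space $Y$. \qed

\section{Dimension 128}

\begin{proof}[Proof of Theorem \ref{ternary}]
Divide the 128 coordinates into 32 blocks of size four. We construct three families of ternary vectors of weight 32, with all pairwise inner products at most 16.

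\smallskip
\emph{Family 1: one nonzero entry in every block.}
Let $D$ be the space of words of $\RM(3,7)$ whose cubic part lies in $Y$ and in which the monomial $uv$ does not occur. Since $\dim\RM(2,7)=29$, we have $\dim D=11+28=39$. By Proposition \ref{eleven}, $D$ has minimum distance at least 32.

Each $f\in D$ has the form $f_0(\xi)+uf_1(\xi)+vf_2(\xi)$, where $\xi\in\F_2^5$. Index the blocks by $\xi$ and the positions in a block by $(i,j)\in\F_2^2$, and set
\[
c_f(\xi,i,j)=\frac14\sum_{u,v\in\F_2}(-1)^{f(\xi,u,v)+iu+jv}.
\]
This equals $(-1)^{f_0(\xi)}$ if $(i,j)=(f_1(\xi),f_2(\xi))$, and is zero otherwise. By Parseval's identity in each block, for $f\ne f'$,
\[
\langle c_f,c_{f'}\rangle=\tfrac14\bigl(128-2\wt(f+f')\bigr)\le16 .
\]
This family has $2^{39}$ vectors.

\smallskip
\emph{Family 2: two nonzero entries in each of 16 blocks.}
The 62 affine hyperplanes of $\F_2^5$ give 62 sets of 16 blocks, any two of which share at most 8 blocks. Split each block into two halves of size two. On the 64 coordinates of each of the 62 sets, place the following vectors.
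\begin{itemize}
\item[(a)] Take the $78\cdot2^{22}$ vectors in $\{\pm1\}^{64}$ given by Theorem \ref{binary}. Their inner products are at most 32. Apply $(a,b)\mapsto\frac12(a+b,a-b)$ to every half-block. This halves inner products and leaves exactly one nonzero entry in each half-block.
\item[(b)] Take the vectors with one nonzero entry in each of the 16 blocks, with positions from the quaternary $[16,7,8]$ code and signs from $\RM(2,4)$. There are $4^7\cdot2^{11}=8\cdot2^{22}$ of them, and their inner products are at most 8. Apply $(a,b)\mapsto(a+b,a-b)$ to every half-block. This doubles inner products, and the support in each block becomes one complete half-block.
\end{itemize}
On the same set of blocks, a vector of type (a) and one of type (b) overlap in exactly one place per block, so in 16 places. Vectors on different sets of blocks overlap in at most $8\cdot2=16$ places. This family has $62\cdot86\cdot2^{22}$ vectors.

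\smallskip
\emph{Family 3: four nonzero entries in each of 8 blocks.}
Choose the sets of blocks from a code showing $A(32,8,8)\ge1713$, and the signs from the $[32,17,8]$ code. Distinct supports overlap in at most $4\cdot4=16$ places. Distinct vectors on the same support have inner product at most $32-2\cdot8=16$. This family has $1713\cdot2^{17}$ vectors.

\smallskip
Finally, vectors from Families 1 and 2 overlap in at most 16 places, vectors from Families 1 and 3 in at most 8, and vectors from Families 2 and 3 in at most 16. So the union of the three families has all inner products at most 16.
\end{proof}

Now apply Lemma \ref{layers} with weights $128,32,8,2$. By (Q2), (Q3) and Theorem \ref{ternary},
\[
\tau_{128}\ge2^{43}+572{,}344{,}369{,}152+2704592\cdot2^7+4\tbinom{128}2
=9{,}368{,}783{,}611{,}648 .
\]
This completes the proof of Theorem \ref{main}. \qed

\end{document}
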